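\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm1}{Theorem}
\newtheorem{cor1}[thm1]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\sA{\mathsf{A}}\def\sD{\mathsf{D}}\def\sE{\mathsf{E}}
\def\sF{\mathsf{F}}\def\sG{\mathsf{G}}\def\sN{\mathsf{N}}
\def\FF{\mathbb{F}}\def\cY{\mathcal{Y}}
\def\<{\langle}\def\>{\rangle}
\DeclareMathOperator\Opp{Opp}
\DeclareMathOperator\Res{Res}

\title{The gap above domesticity in finite buildings of exceptional type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automorphism of a spherical building is \emph{domestic} if no chamber is opposite its image. We show that, over finite fields, the classification of domestic automorphisms of exceptional buildings remains valid under a much weaker hypothesis. For $n=6,7,8$ and every prime power $q\geq 3$ we find the least number of chambers that a non-domestic automorphism of $\sE_n(q)$ maps to opposites, and we determine all automorphisms attaining this number. For collineations of $\sF_4(q)$ and $\sG_2(q)$ we prove an explicit, but not optimal, lower bound.
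\end{abstract}

\section*{Introduction}

For an automorphism $\theta$ of a spherical building $\Delta$, let $Y(\theta)$ be the set of chambers $c$ opposite $\theta c$. One calls $\theta$ \emph{domestic} if $Y(\theta)$ is empty. Parkinson and Van Maldeghem \cite[Theorems 7--9]{PVM1} classified the domestic automorphisms of split buildings of types $\sE_6$, $\sF_4$ and $\sG_2$. In type $\sE_6$, over a field with at least three elements, the nontrivial ones are the symplectic polarities (see \cite{VM}), the root elations, the products of two perpendicular root elations, and the homologies of type $\sD_5$. The classification has since been extended to all large exceptional buildings of rank at least $3$, with $\sE_7$ treated in \cite{NPVV} and $\sE_8$ in \cite{PVM5}.

These results decide whether $Y(\theta)$ is empty. Here we ask how small it can be otherwise. It turns out that for large $q$ an automorphism of $\sE_n(q)$ is already domestic as soon as a small proportion of the chambers lie outside $Y(\theta)$, and we find the exact threshold for every $q\geq 3$.

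Write $o(\theta)=|Y(\theta)|$ and $P(\theta)=o(\theta)/|\Delta|$, where $|\Delta|$ is the number of chambers. We use Bourbaki labelling and the Chevalley generators $x_\alpha(a)$, $h_\lambda(a)$ of \cite{PVM1}. Call an automorphism of $\sE_n(q)$ \emph{critical} if it is conjugate to one of the following:
\begin{enumerate}
\item[(a)] for $n=6$, the product of a symplectic polarity and a root elation not commuting with it;
\item[(b)] for $n=7,8$, the unipotent element $x_{\alpha_1}(1)x_{\alpha_3}(1)x_{\alpha_2}(1)$;
\item[(c)] for $n=7$, an element $h_{\omega_7}(a)x_{\alpha_1}(1)$ with $a\in\FF_q\setminus\{0,1\}$.
\end{enumerate}
By a \emph{Baer involution} we mean an involution that induces opposition on the types and has a nontrivial companion field automorphism. These exist exactly when $q$ is a square.

\begin{thm1}\label{main}
Let $\theta$ be a non-domestic automorphism of $\sE_n(q)$, where $n\in\{6,7,8\}$ and $q\geq3$, and let $\sigma$ be its companion field automorphism.
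\begin{enumerate}
\item[$(1)$] If $\sigma$ has odd order (possibly $1$), then $P(\theta)\leq(1-q^{-1})^{2n}$ if and only if $\theta$ is critical.
\item[$(2)$] If $\sigma$ has even order, then $P(\theta)\leq(1-q^{-1/2})^{n}$ if and only if $\theta$ is a Baer involution.
\end{enumerate}
\end{thm1}

For these automorphisms we can count exactly. Let $N$ be the number of positive roots, and let $d_1,\ldots,d_n$ be the degrees of the Weyl group.

\begin{thm1}\label{count}
For the critical automorphisms in \textup{(a)} and \textup{(b)} we have $o(\theta)=M_n$, and for those in \textup{(c)} we have $o(\theta)=M_7'$, where
\begin{align*}
M_6&=q^{21}\big((q-1)^6-1\big)\prod_{i=2}^4(q^i-1),&
M_7&=q^{47}\big((q-1)^6-1\big)\prod_{i=1}^4(q^i-1),\\
M_8&=q^{92}\big((q-1)^8-1\big)\prod_{i=2}^6(q^i-1),&
M_7'&=q^{36}(q-1)^6\prod_{i=1}^6(q^i-1).
\end{align*}
For a Baer involution, with $q=r^2$, we have $o(\theta)=M_B=r^N(r+1)^{-n}\prod_{i=1}^n(r^{d_i}-(-1)^{d_i})$.
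\end{thm1}

\begin{cor1}\label{gap}
Let $n\in\{6,7,8\}$ and $q\geq3$, and let $M$ be as in the table below. An automorphism of $\sE_n(q)$ mapping fewer than $M$ chambers to opposites is domestic, and hence appears in the lists of \cite{PVM1,NPVV,PVM5}. The automorphisms with $o(\theta)=M$ are exactly those in the last column.
$$
\begin{array}{|l|c|l|}\hline
&M&\text{attained by}\\ \hline
q\text{ a square}&M_B&\text{Baer involutions}\\
q\text{ not a square},\ n=6&M_6&\textup{(a)}\\
q=3,\ n=7&M_7&\textup{(b)}\\
q\geq5\text{ not a square},\ n=7&M_7'&\textup{(c)}\\
q\text{ not a square},\ n=8&M_8&\textup{(b)}\\ \hline
\end{array}
$$
\end{cor1}

In group theoretic terms, a conjugacy class of the Chevalley group that meets the big cell $Bw_0B$ has at least the proportion $M/|\Delta|$ of its elements there.

We do not treat $q=2$, and we have not found the exact minimum in types $\sF_4$ and $\sG_2$. In those types we prove the following bound. Its error term is asymptotically attained by Baer involutions.

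\begin{thm1}\label{FG}
Let $\theta$ be a non-domestic collineation of the split building $\sF_4(q)$ or $\sG_2(q)$, of rank $n$, with $q\geq3$. Let $r=1$ if $\theta$ is linear, and otherwise let $r$ be the order of the fixed field of its companion automorphism. Then $P(\theta)\geq1-n(r+1)/(q-2)$.
\end{thm1}

The role of Baer involutions parallels Seib's theorem \cite{Se} that unitary polarities of a plane have the most absolute points. Several tools come from elsewhere. The spectral estimates rest on work of Kassabov \cite{Ka}. The braid action of Lemma~\ref{shift} is the one familiar from Deligne--Lusztig varieties \cite{BM}. In type $\sA$ the normal form of Section~\ref{sec:toric} is the space of Stokes matrices with its usual braid action \cite{Du}, and our toric family is the known locus where the symmetrised matrix has rank at most $2$ (see \cite{FW}). The identity \eqref{braid} is standard for braid varieties \cite{CGGS}, and the transvections used with it give the classical skew monodromy representation.

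The paper is organised as follows. Section~\ref{sec:background} contains preliminaries. In Section~\ref{sec:bounds} we show that $P(\theta)$ exceeds the thresholds of Theorem~\ref{main} unless the dualities induced by $\theta$ on the residues of type $\sA_{n-1}$ are all of a very restricted kind. Section~\ref{sec:toric} parametrises the linear automorphisms of this kind by a torus, and Section~\ref{sec:class} completes the proofs. An appendix lists the numerical values needed for small fields.

\section{Background and definitions}\label{sec:background}

\subsection{Buildings and residues}

Let $G$ be the split adjoint algebraic group over $\FF_q$ with building $\Delta$, and let $B=HU$ be its standard Borel subgroup. Each automorphism $\theta$ is a product of an element of $G(\FF_q)$, a graph automorphism $\pi_\theta$ and a field automorphism $\sigma$. It is \emph{linear} if $\sigma=1$, and an \emph{oppomorphism} if $\pi_\theta$ is the opposition map $\pi_0$. In type $\sE_n$, only the collineations of $\sE_6$ are not oppomorphisms. We define $r$ as in Theorem~\ref{FG}, so that $r=1$ if $\sigma=1$, and we put
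$$
x=q^{-1},\qquad u=1-x,\qquad\lambda=x^2+x^3,\qquad[m]=\frac{q^m-1}{q-1},\qquad[m]!=[1][2]\cdots[m].
$$
Thus $|\Delta|=q^Nu^{-n}\prod(1-x^{d_i})$. An \emph{$i$-panel} is a residue of type $\{i\}$.

Let $\Opp(\theta)$ be the set of simplices opposite their images. For $y\in\Opp(\theta)$ let $\theta_y=\mathrm{proj}_y\circ\theta$, an automorphism of $\Res(y)$. A simplex of $\Res(y)$ lies in $\Opp(\theta)$ if and only if it lies in $\Opp(\theta_y)$, by \cite[Proposition 3.29]{Ti}. If $\theta$ is an oppomorphism then so is $\theta_y$. In this case, for $c\in Y(\theta)$, let $\tau_ic$ be the projection of $\theta c$ onto the $i$-panel of $c$.

\begin{lemma}\label{shift}
The maps $\tau_i$ are permutations of $Y(\theta)$ satisfying the braid relations. For each reduced word $(i_1,\ldots,i_N)$ of $w_0$ we have $\tau_{i_N}\cdots\tau_{i_1}=\theta$ on $Y(\theta)$.
\end{lemma}

\begin{proof}
On an $i$-panel $\Res(y)$ meeting $Y(\theta)$, the map $\tau_i$ is the restriction of $\theta_y$ to its non-fixed chambers. Let $c=c_0,\ldots,c_N=\theta c$ be the gallery of type $(i_1,\ldots,i_N)$. Then $c_1=\tau_{i_1}c$, and $c_1,\ldots,c_N,\theta c_1$ has the reduced type $(i_2,\ldots,i_N,\pi_0i_1)$. By induction $c_j=\tau_{i_j}c_{j-1}$. The same argument in rank $2$ residues gives the braid relations.
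\end{proof}

\subsection{Sesquilinear forms}

Let $b$ be a $\sigma$-sesquilinear form. A point $\<v\>$ is \emph{absolute} if $b(v,v)=0$, and a subspace is \emph{null} if all its points are absolute. If $\sigma\ne1$ then $b$ vanishes on every null subspace. For nondegenerate $b$, let $o(b)$ count the maximal flags of nondegenerate subspaces. These are the chambers mapped to opposites by the associated duality, and
\begin{equation}\label{rec}
o(b)=\sum_{\<v\>\text{ non-absolute}}o(b|_{v^\perp}).
\end{equation}

The type $i$ vertices of $\Delta$ are the highest weight lines of the irreducible module $L(\varpi_i)$, where $\varpi_i$ is a fundamental weight. If $\pi_\theta(i)=\pi_0(i)$, then $\theta$ induces a semilinear map from this module to its dual. We obtain a form $b_i$ with $b_i(v,w)\neq0$ exactly when the vertex $v$ is opposite $\theta w$. If $i$ is an end node of a subdiagram of type $\sA_{m-1}$, then the type $i$ vertices of a corresponding residue are the points of an $m$-dimensional subspace. If $\theta$ induces a duality on that residue, it is the duality of the restriction of $b_i$.

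\begin{lemma}\label{forms}
Let $b$ be a $\sigma$-sesquilinear form on $\FF_q^m$, $m\geq2$, having a non-absolute point.
\begin{enumerate}
\item[$(1)$] There are at most $r+1$ null hyperplanes. There are at least $(q-r)q^{m-2}$ non-absolute points, so their proportion is at least $u(1-rx)$.
\item[$(2)$] If $\sigma\neq1$ has odd order and some $d$-dimensional subspace is nondegenerate, then this proportion is at least $u(1-q^{-d/3})$. For $m=d=3$ there are at most $2q+1$ absolute points.
\item[$(3)$] If $m=3$ and $b$ is nondegenerate with $a$ absolute points, then $o(b)\geq[3]!-(2q+1)a$. If also $\sigma=1$, then either $a\leq q+1$, or $b(v,v)$ is a product of two independent linear forms and $o(b)\geq q^3-2q^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If there is no null hyperplane, average over the hyperplanes and use induction. Otherwise, on the affine complement of a null hyperplane we have $b(v,v)=\gamma+\ell(v)+\ell'(v)^\sigma$ with $\ell,\ell'$ linear (and $\ell'=0$ if $\sigma=1$). This nonzero function vanishes on a proportion at most $r/q$ of the points. Any other null hyperplane is parallel to the kernels of both $\ell$ and $\ell'$, so there are at most $r$ of them.

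(2) Let $q=r^e$ and $\gamma\in\FF_q^\times$, and consider the quadratic form $\mathrm{Tr}(\gamma b(v,v))$ over $\FF_r$. On the given subspace, the radical of its polar form consists of the $w$ with $\gamma b(\cdot,w)=-(\gamma b(w,\cdot))^{\sigma^{-1}}$. This is the fixed space of a $\sigma^2$-semilinear map, so it has $\FF_r$-dimension at most $d$. The polar form therefore has rank at least $d(e-1)$, and the normalised Gauss sum has modulus at most $r^{-d(e-1)/2}\leq q^{-d/3}$. Summing over $\gamma$, the proportion of vectors with $b(v,v)=0$ is at most $x+uq^{-d/3}$. Both statements follow.

(3) There are $a$ degenerate lines. The absolute points on such a line are its left and right radicals. Let $a_0\leq a$ count the degenerate lines for which these coincide. Inclusion--exclusion gives $o(b)=[3]!-2(q+1)a+(2a-a_0)$. If the absolute points form two lines meeting in $w$, then $a=2q+1$ and only $w^\perp$ can contribute to $a_0$.
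\end{proof}

\subsection{Basic techniques}

Let $V_1,V_2,\ldots$ be subspaces of a Euclidean space. Let $\epsilon_{ij}$ be the cosine of the angle between $V_i$ and $V_j$, measured orthogonally to $V_i\cap V_j$. We use two results of Kassabov \cite[Sections 4 and 5]{Ka}.
\begin{enumerate}
\item[(K1)] The cosine of the angle between $V_1\cap V_3$ and $V_2\cap V_3$ is at most
$$(\epsilon_{12}+\epsilon_{13}\epsilon_{23})\big/\sqrt{(1-\epsilon_{13}^2)(1-\epsilon_{23}^2)}.$$
\item[(K2)] If the matrix $A$ with $A_{ii}=1$ and $A_{ij}=-\epsilon_{ij}$ is positive definite, then every vector $f$ satisfies $\mathrm{dist}(f,\bigcap V_i)^2\leq\sum_{i,j}(A^{-1})_{ij}\,\mathrm{dist}(f,V_i)\,\mathrm{dist}(f,V_j)$.
\end{enumerate}

\begin{lemma}\label{expand}
Let $\Delta=\sE_n(q)$, and let $Z$ be a set of type $2$ vertices, of density $p>0$.
\begin{enumerate}
\item[$(1)$] Move from $y\in Z$ to a random incident type $3$ vertex, and then to a random incident type $2$ vertex. If for every $y\in Z$ we end in $Z$ with probability at least $s$, then $p\geq(s-\lambda)/(1-\lambda)$.
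\item[$(2)$] If $p\geq1/2$, then the type $3$ vertices incident with no member of $Z$ have density at most $\lambda$.
\item[$(3)$] Let $F$ be a nonempty set of flags of type $\{2,3\}$, of density at least $\delta$ in the residue of each vertex of each of its members. Then $F$ has density at least $\delta(\delta-\sqrt\lambda)/(1-\sqrt\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the functions on flags of type $\{2,3,5\}$, let $V_i$ consist of those not depending on the type $i$ vertex. For $i<j$, the normalised incidence operator between $i$-spaces and $j$-spaces of $\FF_q^m$ has squared second singular value $q^{j-i}[i][m-j]/([j][m-i])$. Hence
$$
\epsilon_{23}^2=\frac{q^2[2]}{[3][4]},\qquad\epsilon_{25}^2=\frac{q^2[n-4]}{[3][n-2]},\qquad\epsilon_{35}^2=\frac{q^2[2][n-4]}{[4][n-2]}.
$$
By (K1), the squared correlation between a function of the type $2$ vertex and a function of the type $3$ vertex is at most $q^2[2][n-3]^2/([n-1][n])\leq\lambda$.

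The density of $Z$ in the residue of a random type $3$ vertex thus has mean $p$ and variance at most $\lambda p(1-p)$. This gives (2). It also gives $sp\leq p^2+\lambda p(1-p)$, which is (1). For (3), let $m$ be the geometric mean of the densities of the type $2$ and type $3$ vertices occurring in $F$. The density of $F$ is at least $\delta m$ and at most $m^2+\sqrt\lambda\,m(1-m)$. Hence $m\geq(\delta-\sqrt\lambda)/(1-\sqrt\lambda)$.
\end{proof}

\section{Lower bounds}\label{sec:bounds}

Let $\theta$ be a non-domestic automorphism of $\sE_n(q)$. If $\sigma=1$, call a form \emph{ordinary} if its quadratic form is not a product of two linear forms over $\FF_q$. If $\sigma$ has order $2$, call it \emph{ordinary} if it is not a scalar multiple of a Hermitian form. Null forms are not ordinary.

A vertex $y$ of type $2$ or $3$ determines a subspace $V_y$ of $L(\varpi_n)$, of dimension $n$ or $n-1$ respectively. Call $\theta$ \emph{special} if it is an oppomorphism with $\sigma^2=1$ and there is no type $2$ vertex $y\in\Opp(\theta)$ for which $b_n|_{V_y}$ is ordinary. In this section we prove the following theorem.

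\begin{thm}\label{bound}
If $\theta$ is not special, then $P(\theta)>u^{2n}$ when $\sigma$ has odd order, and $P(\theta)>(1-q^{-1/2})^n$ when $\sigma$ has even order.
\end{thm}

Suppose first that $\theta$ is an oppomorphism. Let $Z$ be the set of type $2$ vertices $y\in\Opp(\theta)$, where for $\sigma^2=1$ we also require $b_n|_{V_y}$ to be ordinary. Then $Z\neq\emptyset$. If $P(\theta_y)\geq\Omega$ for all $y\in Z$, and $s$ is as in Lemma~\ref{expand}, then
\begin{equation}\label{basic}
P(\theta)\geq\Omega\cdot\frac{s-\lambda}{1-\lambda}.
\end{equation}

Let $y\in Z$, and let $y'$ be a random incident type $3$ vertex. The type $2$ vertices on $y'$ correspond to the hyperplanes of $V_{y'}$. They form a projective space which is not null for $b_2$, since it contains $y$. So for $\sigma^2\neq1$ we may take $s=u(1-rx)$.

Now let $\sigma^2=1$, and suppose that an ordinary form has at most $\beta$ non-ordinary hyperplanes. Suppose also that, when $V_{y'}$ is ordinary, at least $(q-r)q^{n-3}-\beta'$ of its hyperplanes are both ordinary and non-absolute for $b_2$. By Lemma~\ref{forms}(1), $\beta'=\beta$ is always allowed. The space $V_y\cap V_{y'}$ is a random subspace of codimension $2$ in $V_y$, and a space with an ordinary subspace is ordinary. We may therefore take
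\begin{equation}\label{stay}
s=\Big(1-\frac\beta{[n]}\Big)\Big(1-\frac\beta{[n-1]}\Big)\frac{(q-r)q^{n-3}-\beta'}{[n-1]}.
\end{equation}
This expression increases with $n$.

\subsection{Linear oppomorphisms}

An ordinary form on $\FF_q^m$ has at least $q^{m-1}-q^{m-3}$ non-absolute points and no null hyperplane. Its non-ordinary hyperplanes contain the radical of the quadratic form. There are $q+1$ of them in rank $2$, there are $(q+1)(q+2)/2$ in rank $3$, there are $(q+1)^2$ for a hyperbolic form of rank $4$, and there are none otherwise. Thus we take $\beta=(q+1)^2$.

We may take $\beta'=q(q+1)$. This needs proof only in the hyperbolic case, where the non-ordinary hyperplanes are partitioned into $q+1$ pencils. If $b_2$ is not ordinary on the dual of $V_{y'}$, then each pencil contains an absolute element. If it is ordinary, then it has at least $q^{n-2}-q^{n-4}\geq(q-1)q^{n-3}+q+1$ non-absolute points.

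Put $h_3=q^3-2q^2$, $h_4=(q^3-q^2)h_3$, $h_5=(q^4-q^3-2)h_4$ and $h_6=h_7=0$, and define
$$
k_3=q^3-q,\qquad k_m=\beta h_{m-1}+(q^{m-1}-q^{m-3}-\beta)k_{m-1}.
$$
Then $k_m\geq h_m$. By \eqref{rec} and Lemma~\ref{forms}, a nondegenerate form on $\FF_q^m$ has $o(b)\geq h_m$ if it is not null, and $o(b)\geq k_m$ if it is ordinary. So we take $\Omega=k_n/[n]!$. We have
$$
\frac{k_m}{[m]k_{m-1}}\geq u\big(1-x^2-(1+x)^2x^{m-3}\big),
$$
which exceeds $u^2$ for $m\geq7$. It therefore suffices to treat $n=6$. For $q\leq5$ the value of \eqref{basic} is in Appendix~\ref{app}. For $q\geq7$, the last display and $k_3/[3]!\geq u^2$ give $\Omega\geq u^5(1-x-6.7x^2)$. Also $s\geq u^2(1-2.65x^2)$, whence $(s-\lambda)/(1-\lambda)\geq u^2(1-3.2x^2)$. Thus
$$P(\theta)\geq u^7(1-x-10x^2)>u^7(1-5x+10x^2)\geq u^{12}.$$

\subsection{Semilinear oppomorphisms}

Let $z=q^{-1/2}$.

\smallskip\noindent\emph{Order $2$.} An ordinary form is $b=f_1+\omega f_2$, with $\omega\notin\FF_r$ and $f_1,f_2$ independent Hermitian forms. These span a pencil with $r+1$ members. A hyperplane is non-ordinary exactly when it is null for a member, and that member must have rank at most $2$. So we take $\beta=\beta'=(r+1)^2$. The normalised Gauss sum of a Hermitian form $f$ is $(-r)^{-\mathrm{rk}f}$. Hence the proportion of vectors with $b(v,v)=0$ is
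\begin{equation}\label{pencil}
x\Big(1+(r-1)\sum_f(-r)^{-\mathrm{rk}f}\Big)\leq1-u^2,
\end{equation}
the sum being over the pencil. For nondegenerate $b$ in dimension $3$ this gives $a\leq2q+1$, and so $o(b)\geq[3]!-(2q+1)^2\geq(1-4x)[3]!$.

Let $r\geq3$. By \eqref{rec} each further dimension contributes a factor at least $u^2-\beta/[4]\geq1-z$ to $\Omega$. Also $s-\lambda\geq u(1-z)-3\beta/[5]-\lambda\geq1-z-z^2$. As $z\leq1/3$, we obtain
$$P(\theta)\geq(1-4z^2)(1-z-z^2)(1-z)^{n-3}>(1-z)^n.$$

Let $r=2$. Every nondegenerate form in dimension $3$, Hermitian or not, has $a\leq9$ and $o(b)\geq24$. For a nondegenerate ordinary form in dimension $m$, the determinant is a nonzero form of degree $m$ on the pencil, so the three coranks sum to at most $m$. For $m=4$, formula \eqref{pencil} now gives at least $52$ non-absolute points. For $m\geq5$ at most one member has rank at most $2$. There are then at least $7\cdot2^{2m-5}$ non-absolute points and at most $3$ non-ordinary hyperplanes. So for $n=6$ we take $\Omega=\frac{24}{105}\cdot\frac{52}{85}\cdot\frac{221}{341}\cdot\frac{893}{1365}$, and each further dimension contributes a factor greater than $1/2$. Appendix~\ref{app} completes this case.

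\smallskip\noindent\emph{Even order at least $4$.} By \eqref{rec} and Lemma~\ref{forms}(1) we may take $\Omega=s^{n-1}$. Since $r+1<r^2\leq q^{1/2}$, we have $s-\lambda\geq1-(r+1)x>1-z$, as required.

\smallskip\noindent\emph{Odd order at least $3$.} By \eqref{rec} and Lemma~\ref{forms}(2),(3) we may take
\begin{equation}\label{odd}
\Omega=\Big(1-\frac{(2q+1)^2}{[3]!}\Big)\prod_{m=4}^nu(1-q^{-m/3}).
\end{equation}
The factors with $m\geq7$ exceed $u^2$, so Appendix~\ref{app} covers $q=8,27,32$. The remaining fields have $q\geq64$, and are treated in Subsection~\ref{large}.

\subsection{Collineations of $\sE_6(q)$}

Here we use the form $b_4$. Suppose that the type $4$ vertices of a residue are the $d$-spaces of $\FF_q^m$, and that one of them, $W$, is non-absolute. Call a point of $\FF_q^m$ \emph{bad} if all $d$-spaces through it are absolute. By Lemma~\ref{forms}(1), applied to the dual of a $(d+1)$-space containing $W$, each such space contains at most $r+1$ bad points. So the proportion of bad points is at most $(r+1)[m-d]/[m]\leq(r+1)x^d$.

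Let $F$ be the set of flags of type $\{2,3\}$ incident with a non-absolute type $4$ vertex. Apply the above with $(d,m)=(2,5)$ in the residue of a type $3$ vertex, and with $(3,6)$ followed by $(2,5)$ in the residue of a type $2$ vertex. By Lemma~\ref{expand}(3), the density of $F$ is at least
$$
\phi=\frac{\delta(\delta-\sqrt\lambda)}{1-\sqrt\lambda},\qquad\text{where }\delta=\big(1-(r+1)x^2\big)\big(1-(r+1)x^3\big).
$$
For $q\geq4$ we have $\phi\geq1-3(r+1)x^2$. By Lemma~\ref{forms}(1), the non-absolute type $4$ vertices have density $p\geq\phi u(1-rx)$.

For such a vertex $y$, the map $\theta_y$ interchanges the two projective planes in $\Res(y)$. A flag of the first plane extends to a type $\{1,3,5,6\}$ simplex of $\Opp(\theta_y)$ by any flag of the second plane opposite two prescribed flags. There are at least $q(q-1)^2\geq u^4[3]!$ of these. On the residue of the resulting simplex of $\Delta$, which is a plane, $\theta$ induces a duality with $y$ non-absolute. Therefore
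\begin{equation}\label{coll}
P(\theta)\geq p\,u^4R\geq\phi\,u^5(1-rx)R,
\end{equation}
where $R$ is any lower bound for $o(b)/((q+1)([3]-a))$ over nondegenerate ternary forms $b$.

If $\sigma=1$, Lemma~\ref{forms}(3) allows $R=1-2x$. For $q\geq4$ we get $P(\theta)\geq u^6(1-6x^2)(1-2x)>u^{12}$, and $q=3$ is in Appendix~\ref{app}. If $\sigma$ has even order, \eqref{rec} and Lemma~\ref{forms}(1) allow $R=u(1-z)$. Then
$$P(\theta)/(1-z)^6\geq(1-3z^3-3z^4)(1-z)^2(1+z)^6.$$
The right side exceeds $1.2$ for $z=1/2$, and is at least $(1-4z^3)(1+z)^2>1$ for $z\leq1/3$. If $\sigma\neq1$ has odd order, Lemma~\ref{forms}(2),(3) allows $R=1-(2q+1)/(q^2-1)$, and Appendix~\ref{app} covers $q<64$.

\subsection{Odd order at least $3$, with $q\geq64$}\label{large}

In both situations above we have $P(\theta)\geq p\,\Omega$. For oppomorphisms, $p$ is the density of $Z$ and $\Omega$ is given by \eqref{odd}. For collineations of $\sE_6$ we take $\Omega=u^4R$. In each case $1-\Omega\leq(n+\frac43)x$.

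For oppomorphisms, let $\Pi$ be the space of type $2$ vertices on a random type $3$ vertex. It is null with probability at most $\lambda$, by Lemma~\ref{expand}(1),(2). For collineations, let $\Pi$ be the plane of type $4$ vertices in a random residue of type $\{2,4\}$. It is no more likely to be null than a random line of type $4$ vertices. By Lemma~\ref{forms}(1) the latter probability is at most $1-\phi+(r+1)/[4]+(r+1)/[3]\leq4(r+1)x^2$. In both cases $\Pi$ is null with probability at most $x/3$.

If $\Pi$ is not null, its absolute points have density at most $(r+1)x$. With probability at least $P(\theta)$ it contains a nondegenerate plane, and then this density is at most $2x$ by Lemma~\ref{forms}(2). Hence
$$
1-P(\theta)\leq(1-p)+(1-\Omega)\leq2x+(1-P(\theta))(r-1)x+\tfrac13x+(n+\tfrac43)x.
$$
As $(r-1)x\leq3/64$, we obtain $1-P(\theta)\leq\frac{64}{61}(n+\frac{11}3)x<\frac74nx\leq1-u^{2n}$. This completes the proof of Theorem~\ref{bound}.

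\section{Toric automorphisms}\label{sec:toric}

In this section we work over an algebraically closed field $k\supseteq\FF_q$ that is not algebraic over $\FF_q$. We allow the types $\sA_2$ and $\sA_3$ as well as $\sE_n$. Let $\pi$ be the pinned graph automorphism inducing $\pi_0$. For $\theta\in G\pi$, the chambers mapped to opposites form an open subset $\cY=\cY(\theta)$ of $G/B$. A \emph{pair} means $(\theta,c)$ with $c\in\cY(\theta)$.

Any two chambers of $\cY$ are joined by a gallery in $\cY$. Indeed, fix a reduced word for $w_0$. The galleries of this type starting at $c\in\cY$, with repetitions allowed, form an irreducible variety mapping onto $G/B$. Those lying in $\cY$ form a nonempty open subset, so their endpoints contain a dense open subset of $G/B$.

\subsection{A normal form}

Let $g_i(z)=x_{\alpha_i}(z)\dot s_i$ be the image of $\left(\begin{smallmatrix}z&-1\\1&0\end{smallmatrix}\right)$ in the $i$th simple $\mathsf{SL}_2$. For adjacent $i,j$, a calculation in $\mathsf{SL}_3$ gives
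\begin{equation}\label{braid}
g_i(a)g_j(b)g_i(c)=g_j(c)g_i(ac-b)g_j(a).
\end{equation}
Given a reduced word for $w_0$, each element of $\Sigma=U\dot w_0\pi$ is uniquely of the form
$$\xi=g_{i_1}(z_1)\cdots g_{i_N}(z_N)\pi.$$
We write $\zeta_i(\xi)$ for the coordinate $z_1$ when $i_1=i$. We need three facts.
\begin{enumerate}
\item[(N1)] Every pair is conjugate to some $(\xi,B)$ with $\xi\in\Sigma$. The elements of $B$ conjugating $\xi$ into $\Sigma$ are the $h\in H$ with $h^2=1$, and $G\times\Sigma$ is finite over the variety of pairs. This follows from the Bruhat decomposition, since $\dot w_0\pi$ inverts $H$.
\item[(N2)] If the word begins with a reduced word $(i_1,\ldots,i_m)$ for $w_J$, then $\xi$ induces the element $\xi_J=g_{i_1}(z_1)\cdots g_{i_m}(z_m)\pi_J$ on the $J$-residue of $B$, where $\pi_J$ is opposition in $J$. Indeed the remaining factor is $u'\dot w\pi$, with $w=w_Jw_0$ and $u'$ in the unipotent radical of the parabolic subgroup, and $\dot w\pi$ acts as $\pi_J$ on the simple root groups of $J$.
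\item[(N3)] Conjugation by $g_{i_1}(z_1)^{-1}$ takes $(\xi,\tau_{i_1}B)$ to $(\tau_{i_1}\xi,B)$, where we define
$$\tau_{i_1}\xi=g_{i_2}(z_2)\cdots g_{i_N}(z_N)g_{\pi_0i_1}(z_1)\pi.$$
In particular $z_j=\zeta_{i_j}(\tau_{i_{j-1}}\cdots\tau_{i_1}\xi)$.
\end{enumerate}
By (N2), $\zeta_i^2$ is the invariant $\mathrm{tr}^2/\det$ of the projectivity induced on the $i$-panel. So it defines a regular function on $\cY$.

Fix an alternating form on the root lattice with $\{\alpha_i,\alpha_j\}=\pm1$ for adjacent $i,j$, and $0$ otherwise. The transvections $T_i(\gamma)=\gamma+\{\alpha_i,\gamma\}\alpha_i$ satisfy the braid relations. Regard $t\in H$ as a homomorphism from the root lattice to $k^\times$, and write $t_i=t(\alpha_i)$. Define $\xi(t)\in\Sigma$ by
$$
z_j=t(\gamma_j)+t(\gamma_j)^{-1},\qquad\gamma_j=T_{i_1}\cdots T_{i_{j-1}}\alpha_{i_j}.
$$

\begin{lemma}\label{family}
The element $\xi(t)$ does not depend on the reduced word. We have $\tau_i\xi(t)=\xi(t\circ T_i)$, and $h\xi(t)h^{-1}=\xi(ht)$ for $h\in H$ with $h^2=1$. The map $t\mapsto\xi(t)$ is finite, with fibres $\{t,t^{-1}\}$.
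\end{lemma}

\begin{proof}
Write $\bar\gamma=t(\gamma)+t(\gamma)^{-1}$. If $\{\alpha_i,\alpha_j\}=1$, the words $(i,j,i)$ and $(j,i,j)$ give the coordinates $(\bar\alpha_i,\overline{\alpha_i+\alpha_j},\bar\alpha_j)$ and $(\bar\alpha_j,\overline{\alpha_i-\alpha_j},\bar\alpha_i)$. These correspond under \eqref{braid}, which proves independence. In the braid group $w_0$ conjugates the generator $\pi_0i$ to the generator $i$. Hence $T_{i_1}\cdots T_{i_N}\alpha_{\pi_0i}=\pm\alpha_i$, and (N3) gives the formula for $\tau_i$. The formula for $h$ holds because $T_i\equiv s_i$ modulo $2$.

The map is finite because $\zeta_i=t_i+t_i^{-1}$. This equation also determines each $t_i$ up to inversion. Suppose that $t_i^2\ne1\ne t_j^2$, and that $t_l^2=1$ at all nodes strictly between $i$ and $j$. A word beginning with the path from $i$ to $j$ has a coordinate $\pm\overline{\alpha_i\pm\alpha_j}$, which changes if just one of $t_i,t_j$ is inverted. So the fibres are as stated.
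\end{proof}

Call $\mu\in H$ a \emph{parameter} of $(\theta,c)$ if this pair is conjugate to $(\xi(t),B)$ with $t^2=\mu$. A parameter, if it exists, is unique up to inversion and determines the pair up to conjugacy. By finiteness, being a parameter is a closed condition on $(\theta,c,\mu)$. For $\rho\in k^\times$ let $\eta_i(\rho)\in H$ be the map $\gamma\mapsto\rho^{\{\alpha_i,\gamma\}}$.

\begin{lemma}\label{move}
Let $(\theta,c)$ have parameter $\mu$, and let $C$ be the intersection of $\cY$ with the $i$-panel of $c$. If $\mu_i=1$, then $(\theta,c')$ has parameter $\mu$ for all $c'\in C$. Otherwise there is an isomorphism $\rho:C\to k^\times$ such that $(\theta,c')$ has parameter $\mu\,\eta_i(\rho(c'))$.
\end{lemma}

\begin{proof}
Take $(\theta,c)=(\xi(t),B)$, and identify the panel with $k\cup\{\infty\}$, where $c=\infty$. Then $\tau_iy=\zeta_i-y^{-1}$, with fixed points $t_i^{\pm1}$. Put $\rho(y)=(y-t_i^{-1})/(y-t_i)$, so that $\rho(\tau_iy)=\mu_i\rho(y)$. The statement that $(\xi(t),y)$ has parameter $t^2\eta_i(\rho(y))$ is a closed condition on the variety of all $(t,y)$ with $y\neq t_i^{\pm1}$. By Lemma~\ref{family} it holds at the points $(t,\tau_i^m\infty)$ with $m\geq0$. These are dense, because the elements $t$ with $t_i$ of infinite order are dense in $H$.
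\end{proof}

Thus if one pair $(\theta,c)$ has a parameter, then all do, and we call $\theta$ \emph{toric}. Either all parameters equal $1$, or none does. In the latter case we call $\theta$ \emph{properly toric}.

\begin{lemma}\label{recognise}
In type $\sE_n$, let $\theta\in G\pi$ be non-domestic. Suppose that the quadratic form $b_n(v,v)$ is a product of two linear forms over $k$ on every plane of type $n$ vertices. Then either $\theta$ is properly toric, or its conjugacy class meets $\Sigma$ in a finite set.
\end{lemma}

\begin{proof}
A quadratic form over $k$ is a product of linear forms if all its ternary restrictions are. We use this without comment.

\smallskip\noindent\emph{Claim 1: In type $\sA_{m-1}$ with $m=3,4$, an element of $\Sigma$ equals some $\xi(t)$ if and only if its quadratic form is a product.} Here $\dot w_0\pi$ is the inverse transpose map, so $\Sigma$ is identified with the unitriangular Gram matrices. The products are $(\sum a_iv_i)(\sum a_i^{-1}v_i)$, and they form an irreducible variety of dimension $m-1$. The set $\xi(H)$ is closed of the same dimension, so it suffices to show that each $\xi(t)$ gives a product. For $m=3$ the half-discriminant is $4-z_1^2-z_2^2-z_3^2+z_1z_2z_3$, which vanishes at $\xi(t)$. For $m=4$, Lemma~\ref{move} and (N2) reduce the assertion to the case $m=3$ on the dense set of nondegenerate planes.

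\smallskip\noindent\emph{Claim 2: If $\xi\in\Sigma$ is conjugate to $\theta$, and $J$ is connected with $|J|\in\{2,3\}$, then $\xi_J$ is toric.} If $2\notin J$, the form of $\xi_J$ is a restriction of some $b_n|_{V_y}$, and Claim 1 applies. If $J=\{2,4,5\}$ or $\{2,4,3\}$, regard the type $2$ vertices as planes. The nondegenerate planes carry products by the previous case, so Claim 1 applies again. The case $J=\{2,4\}$ follows by restriction.

\smallskip
Suppose that some $\zeta_i^2$ is identically $4$ on $\cY$. By Lemma~\ref{move} in type $\sA_2$, the same holds for the neighbours of $i$, and hence for all nodes. By (N3), every conjugate of $\theta$ in $\Sigma$ then has all coordinates equal to $\pm2$.

Otherwise, since $\cY$ is irreducible, we can choose a conjugate $\xi\in\Sigma$ such that no $\zeta_i^2$ equals $4$ at any of the elements $\tau_{i_j}\cdots\tau_{i_1}\xi$ with $0\leq j<N$. Say that $t$ \emph{fits} $\xi$ if $\xi_J=\xi(t)_J$ for all edges $J$. Such a $t$ exists, by Claim 2 and because the diagram is a tree. Since every $t_i\ne\pm1$, Claim 2 shows that $\xi_J=\xi(t)_J$ also holds for connected $J$ of size $3$. It follows that $t\circ T_i$ fits $\tau_i\xi$. Indeed, for an edge $J$ we restrict to $J\cup\{i\}$ if this is connected, and otherwise $\tau_i$ does not change $\xi_J$. Iterating and using (N3), we find that $\xi=\xi(t)$.
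\end{proof}

\subsection{The set $\cY$ for a properly toric automorphism}

From now on the type is $\sE_n$. Let $I=\{1,\ldots,n\}$ for $n=6,8$, and $I=\{1,\ldots,6\}$ for $n=7$. The matrix $(\{\alpha_i,\alpha_j\})_{i,j\in I}$ is unimodular, because the tree $I$ has a perfect matching. So $\prod_{i\in I}\eta_i$ is an isomorphism onto a subtorus $H_0$ of $H$, and $H_0$ projects isomorphically onto the coordinates in $I$. We have $H_0=H$ for $n=6,8$. For $n=7$ the form has rank $6$, so $H_0$ also contains the image of $\eta_7$.

\begin{prop}\label{torsor}
Let $\theta$ be properly toric. There is a morphism $\mu:\cY\to H$, unique up to inversion, such that $\mu(c)$ is a parameter of $(\theta,c)$ for all $c$. Its image is $D\setminus\{1\}$ for a coset $D$ of $H_0$, and $C_G(\theta)^\circ$ acts simply transitively on each nonempty fibre.
\end{prop}

\begin{proof}
By Lemma~\ref{move}, a parameter with $\mu_i\ne1$ can be multiplied by any $\eta_i(\rho)$ by moving in the $i$-panel. Such moves take any element other than $1$ to one with all coordinates different from $1$, and then to a dense open subset of its $H_0$-coset. Hence they are transitive on the nonidentity elements of each coset.

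Let $K=k(G/B)$, and let $\mu$ be a parameter at the generic point. Then $\mu_i+\mu_i^{-1}=\zeta_i^2-2$ is a nonconstant element of $K$. For adjacent $i,j$, the function $\zeta_j^2\circ\tau_i$ shows that $\mu_j\mu_i^{\pm1}+\mu_j^{-1}\mu_i^{\mp1}\in K$. Solving two linear equations for $\mu_j$ and $\mu_j^{-1}$ gives $\mu_j\in K(\mu_i)$. Thus $K'=K(\mu_i)$ is independent of $i$, and is separable of degree at most $2$.

The function $\zeta_1^2$ depends only on the restriction of $b_1$ to a line, and so only on the type $3$ vertex. Similarly $\zeta_n^2$ depends only on the type $n-1$ vertex. A branch divisor of $K'/K$ in $G/B$ would be pulled back from both of these varieties of vertices, which is impossible. By purity of the branch locus and simple connectedness of $G/B$, we have $K'=K$. The functions $\mu_i^{\pm1}$ are integral over the regular functions on $\cY$, hence regular. This gives the morphism $\mu$. It is unique up to inversion because $\cY$ is irreducible, and its image is as stated by the first paragraph.

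Let $C'$ be the subgroup of $C_G(\theta)$, of index at most $2$, preserving $\mu$. By (N1) and Lemma~\ref{family}, the stabiliser of $c$ in $C_G(\theta)$ is trivial unless $\mu(c)^2=1$, in which case it has order $2$. Its nontrivial element then acts nontrivially on an $i$-panel with $\mu_i(c)=-1$. As $\mu$ is injective there, this element is not in $C'$. Since parameters determine pairs up to conjugacy, $C'$ is simply transitive on each fibre.

Finally, choose $c$ with all $\mu_i(c)\neq1$. Move once in the $i$-panel for each $i\in I$ in turn, keeping all coordinates different from $1$. The endpoints form a constructible set $X$ on which $\mu$ is injective, with dense image in $D$. The dense set $C'X$ is the disjoint union of $[C':C_G(\theta)^\circ]$ translates of the constructible set $C_G(\theta)^\circ X$. Since $\cY$ is irreducible, this index is $1$.
\end{proof}

If $\theta$ is properly toric and defined over $\FF_q$, then Frobenius fixes or inverts the morphism $\mu$. Call $\theta$ \emph{split} if it fixes it. Below, ``rational'' means defined over $\FF_q$.

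\begin{lemma}\label{split}
Let $\theta\in G(\FF_q)\pi$ be properly toric.
\begin{enumerate}
\item[$(1)$] If $\theta$ is split, then $o(\theta)=|C_G(\theta)^\circ(\FF_q)|\cdot|D(\FF_q)\setminus\{1\}|$, and the pair of cosets $\{D,D^{-1}\}$ determines $\theta$ up to $G(\FF_q)$-conjugacy.
\item[$(2)$] If some rational line of type $i$ vertices has exactly two absolute points over $k$, and both are rational, then $\theta$ is split.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The count follows from Proposition~\ref{torsor} and Lang's theorem. Given split $\theta,\theta'$ with the same $D$, choose rational chambers with $\mu(c)=\mu'(c')$. There is a unique element of $G$ taking $(\theta,c,\mu)$ to $(\theta',c',\mu')$, and so it is rational.

(2) Over the smooth variety of lines with exactly two absolute points, those points form an \'etale double cover. Generically they are the fixed points of the induced projectivity, and are distinguished by the multipliers $\mu_i^{\pm1}$. So the cover is a disjoint union of two sections. If $\theta$ is not split then Frobenius interchanges them, and the cover has no rational point.
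\end{proof}

\section{Classification of special automorphisms}\label{sec:class}

\subsection{Baer involutions}

\begin{prop}\label{baer}
A non-domestic special automorphism with $\sigma\neq1$ is a Baer involution. Every Baer involution has $o(\theta)=M_B$.
\end{prop}

\begin{proof}
The maps induced by $\theta$ on the $n$-panels come from Hermitian forms, so $\tau_n^2=1$. By Lemma~\ref{shift} the $\tau_i$ are conjugate. They therefore define an action of the Weyl group on $Y(\theta)$, with $w_0$ acting as $\theta$. So $\theta^2$ fixes $Y(\theta)$ pointwise.

Let $c\in Y(\theta)$, and consider a residue of type $\sA_2$ containing $c$. By \eqref{rec} and Lemma~\ref{forms}(1), at least $q(q-r)>q+2$ of its points lie in chambers of $Y(\theta)$. A linear collineation of a plane fixing this many points is trivial. Thus $\theta^2$ fixes all chambers adjacent to $c$, as well as the opposite chamber $\theta c$. Hence $\theta^2=1$ by \cite[Theorem 4.1.1]{Ti}.

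A Baer involution extends to a Steinberg endomorphism $F$ of $G$ whose square is the $q$-Frobenius. Then $Y(\theta)$ is the fixed set of $(c,c')\mapsto(Fc',Fc)$ on the variety $G/H$ of pairs of opposite chambers. By Lang's theorem $G^F$ is transitive on this set. On the torus stabilising such a pair $F$ acts as $h\mapsto h^{-r}$, so the stabiliser in $G^F$ has order $(r+1)^n$. Finally $|G^F|=r^N\prod(r^{d_i}-(-1)^{d_i})$.
\end{proof}

\subsection{Linear special automorphisms}

The next lemma is a form of a theorem of Wong \cite{Wo}. We include a proof.

\begin{lemma}\label{wong}
Let $\nu=\sum m_i\varpi_i$ with $0\leq m_i<q$. A section of the line bundle $\mathcal L(\nu)$ on $G/B$ that vanishes at all rational points is zero.
\end{lemma}

\begin{proof}
The sections are the linear forms on the Weyl module with highest weight vector $v$ of weight $\nu$. Suppose that a nonzero section vanishes at all rational points. As a polynomial on $U^-$ it lies in the ideal $(X_\alpha^q-X_\alpha)$. Its component of greatest height is then a nonzero section in the ideal $(X_\alpha^q)$. This section annihilates $E=\mathrm{Dist}(U^-_q)v$, where the subscript denotes the kernel of the $q$-Frobenius.

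Write $U^-=R_iU_{-\alpha_i}$, with $R_i$ the unipotent radical of the $i$th minimal parabolic subgroup. Since $m_i<q$, the space $\mathrm{Dist}(U_{-\alpha_i,q})v$ is stable under the $i$th $\mathsf{SL}_2$. This group normalises $R_{i,q}$, and so it stabilises $E$. As $i$ is arbitrary, $E$ is the whole Weyl module, a contradiction.
\end{proof}

\begin{prop}\label{special}
If $\theta$ is linear, special and non-domestic, then either $P(\theta)>u^{2n}$, or $\theta$ is properly toric and split.
\end{prop}

\begin{proof}
The half-discriminant of $b_n(v,v)$ on planes is a section of $\mathcal L(2\varpi_{n-2})$. Since $\theta$ is special, its product with the nonzero section $b_2(v,v)$ of $\mathcal L(2\varpi_2)$ vanishes at all rational chambers. As $q\geq3$, Lemma~\ref{wong} shows that the half-discriminant is identically zero. So Lemma~\ref{recognise} applies.

Suppose that the class of $\theta$ meets $\Sigma$ in a finite set. By (N1), $C_G(\theta)^\circ$ has finitely many orbits on $\cY$, all with finite stabilisers. It therefore has dimension $N$ and is transitive. Lang's theorem gives $o(\theta)=|C_G(\theta)^\circ(\FF_q)|$. A connected group of dimension $N$ and rank at most $n$ has at least $q^Nu^n$ rational points, while $|\Delta|<q^Nu^{-n}$. Hence $P(\theta)>u^{2n}$.

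Suppose that $\theta$ is properly toric. Choose $c\in Y(\theta)$ and $i$ with $\mu_i(c)\neq1$. Replacing $c$ by $\tau_2c$ if necessary, we may assume that $i\neq2$. The form on the $i$-panel of $c$ is a restriction of some $b_n|_{V_y}$. Its two absolute points are rational because $\theta$ is special. Now apply Lemma~\ref{split}(2).
\end{proof}

\begin{prop}\label{identify}
The split properly toric automorphisms are exactly the critical ones, and $o(\theta)$ is as stated in Theorem~\ref{count}.
\end{prop}

\begin{proof}
By Proposition~\ref{torsor}, a properly toric class has dimension $N+n+|I|$. This is $76$ for $n=7$ and $136$ for $n=8$. We first list all classes of these dimensions, using the Jordan decomposition and the tables of unipotent classes in \cite[Chapter 22]{LS}, which cover all characteristics.

In $\sE_8$, the nontrivial semisimple classes of dimension at most $136$ have centralisers of type $\sE_7\sA_1$, $\sE_7$, $\sD_8$ and dimensions $112$, $114$, $128$. These centralisers have no unipotent class of the missing dimension $24$, $22$, $8$. The only class of dimension $136$ is thus the unipotent class $\sA_2+\sA_1$, with connected centraliser $U_{77}\sA_5$. Here $U_d$ is unipotent of dimension $d$.

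In $\sE_7$, the corresponding centralisers have types $\sE_6$, $\sD_6\sA_1$, $\sD_6$, $\sA_7$, and the missing dimensions are $22$, $12$, $10$, $6$. Only the first occurs. So the classes of dimension $76$ are $\sA_2+\sA_1$, with connected centraliser $U_{41}\sA_3T_1$, and those of $h_{\omega_7}(a)x_{\alpha_1}(1)$ for $a\ne1$, with connected centraliser $U_{21}\sA_5T_1$. Here $T_1$ is a one-dimensional torus.

\smallskip\noindent\emph{Case (b).} Let $n=7,8$. The toric class with $D=H_0$ is $\sA_2+\sA_1$. For $n=7$ this holds because its closure contains $\xi(1)$, whose class has dimension $70$ by the proof of Proposition~\ref{special}, whereas the boundary of the class of $h_{\omega_7}(a)x_{\alpha_1}(1)$ has dimension $54$.

Let $\theta=gx_{\alpha_2}(1)$ with $g=x_{\alpha_1}(1)x_{\alpha_3}(1)$. This element lies in the class $\sA_2+\sA_1$. The root subgroups of the $\mathsf{SL}_3$ containing $g$ are vertices of $\Delta$, and are fixed by $x_{\alpha_2}(1)$. They correspond to pairs $(v,f)$ of a vector and a linear form with $f(v)=0$, and $(v,f)$ is absolute exactly when $f(gv)f(g^{-1}v)=0$. Fix a rational cyclic vector $v$ and vary $f$. This gives a line with exactly two absolute points, both rational, so $\theta$ is split.

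The group $C_G(\theta)^\circ$ has rank $n-3$ and contains the split torus $\bigcap_{i\leq3}\ker\alpha_i$. It therefore has $q^{41}|\mathsf{GL}_4(q)|$ rational points for $n=7$, and $q^{77}|\mathsf{SL}_6(q)|$ for $n=8$. Lemma~\ref{split} gives $o(\theta)=M_n$, and shows that there is no other split class with $D=H_0$.

\smallskip\noindent\emph{Case (c).} Now let $g=x_{\alpha_1}(1)$ and $\theta=h_{\omega_7}(a)g$, with $a\in\FF_q\setminus\{0,1\}$. The big cell of type $7$ vertices is the $27$-dimensional $\sE_6$-module $\mathcal J$. Let $\sN$ be its cubic form and $X^\sharp$ the derivative of $\sN$ at $X$. The vertex $X$ is spanned by $(1,X,X^\sharp,\sN(X))$ in $L(\varpi_7)$, and the invariant pairing of two such vectors is the norm of their difference in $\mathcal J$. We have
$$
X':=\theta X-X=agX-X=(a-1)\,x_{\alpha_1}\big(a/(a-1)\big)X,
$$
so $\sN(X')=(a-1)^3\sN(X)$. Thus, on vertices, $b_7(v,v)$ is a nonzero multiple of the product of the first and last coordinates.

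Let $\sN(X)\neq0$, and identify the lines through a vertex with their directions $v$, which are the points of the geometry $\sE_{6,1}$. Projection from $\Res(X+X')$ to $\Res(X)$ is then the symplectic polarity $\psi_{X'}$ whose centraliser is the stabiliser $\sF_4$ of $\<X'\>$. Hence $\theta_X=\psi_{X'}g$. The points $v$ and $gv$ are equal or collinear \cite[Theorem 2.6]{PVM1}. So the line $X+kv$ and its image are paired by
$$\sN(X'+s'gv-sv)=\sN(X')+s'X'^\sharp(gv)-sX'^\sharp(v).$$
This pairing is degenerate exactly when $X'^\sharp(v)X'^\sharp(gv)=0$. The absolute points of $\theta_X$ therefore form one hyperplane if $gX=X$, and two distinct hyperplanes if $gX\neq X$.

In the second case $\theta_X$ is not a symplectic polarity, so it is not domestic \cite[Theorem 8]{PVM1}. Hence $\theta$ is not domestic. Its class has dimension $76\neq70$, so it is properly toric by Lemma~\ref{recognise}. It is split by Lemma~\ref{split}(2), applied to a rational line $X+kv$ with $X^\sharp(v)\ne0$. Since $\theta$ is not unipotent, $D\neq H_0$, and so
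$$o(\theta)=q^{21}|\mathsf{GL}_6(q)|(q-1)^6=M_7'.$$
The class of $\theta$ determines $a$ up to inversion. There are as many sets $\{a,a^{-1}\}$ as sets $\{D,D^{-1}\}$ of nontrivial rational cosets. By Lemma~\ref{split}(1) we have found all split classes for $n=7$.

\smallskip\noindent\emph{Case (a).} Keep $\theta$ as in case (c), and let $X$ be rational with $\sN(X)\ne0$. By (N2), the duality $\theta_X$ is toric with parameter $(\mu_1,\ldots,\mu_6)$. Its absolute points show that it is properly toric, and then split, exactly when $gX\ne X$. This is the condition that $g$ does not commute with $\psi_{X'}$. Every symplectic polarity is some $\psi_{X'}$, and all root elations are conjugate. By Lemma~\ref{split}(1) there is only one split class for $n=6$, so this class consists of the automorphisms in (a).

To count, write $\mathcal J=\bigwedge^2\FF_q^6\oplus(\FF_q^6)^*\oplus(\FF_q^6)^*$, with $\sN(A,f,f')=\mathrm{Pf}(A)+A(f,f')$ and $g(A,f,f')=(A,f,f'+f)$. The conditions $gX\ne X$ and $\sN(X)\neq0$ require $A(f,\cdot)\neq0$, and then exclude an affine hyperplane of values of $f'$. So they hold for $(q^6-1)(q^{15}-q^{10})(q^6-q^5)$ vertices $X$. The chambers of $Y(\theta)$ through these vertices are those with $(\mu_1,\ldots,\mu_6)\neq1$. By Proposition~\ref{torsor} there are $q^{21}|\mathsf{GL}_6(q)|((q-1)^6-1)$ of them. Dividing, we obtain $o(\theta_X)=M_6$.
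\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{count}]
The counts are in Propositions~\ref{baer} and~\ref{identify}. The ``only if'' statements follow from these propositions, Theorem~\ref{bound} and Proposition~\ref{special}. Conversely, a critical automorphism has $o(\theta)\leq q^Nu^n(1-x^2)(1-x^3)$. The degrees other than $2$ are distinct and at least $5$, so $|\Delta|\geq q^Nu^{-n}(1-x^2)(1-x^3)$. Hence $P(\theta)\leq u^{2n}$. For a Baer involution, with $z=q^{-1/2}$, we have
\[P(\theta)=(1-z)^n\Big/\prod_i\big(1+(-z)^{d_i}\big)<(1-z)^n.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gap}]
If $q$ is not a square, then $\sigma$ has odd order, and the minimum is attained only by critical automorphisms. We have $M_7<M_7'$ exactly when $(q^6+q^5-1)(q-1)^6<q^{11}$. This holds for $q=3$, and the reverse strict inequality holds for $q\geq5$.

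If $q$ is a square, the formulae in Theorem~\ref{count} give $P(\theta)\geq u^{2n}(1-2x^3)$ for critical $\theta$. This exceeds $(1-z)^n$, because $u^2\geq(1-z)(1+z/4)$. By Theorem~\ref{main} the minimum is attained only by Baer involutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{FG}]
Let $V_i$ be the space of functions on chambers that are constant on $i$-panels. The eigenvalues of a generalised $m$-gon of order $q$ give $\epsilon_{ij}=2\sqrt q\cos(\pi/m_{ij})/(q+1)$, where $(m_{ij})$ is the Coxeter matrix. So the matrix $A$ in (K2) is positive definite, and
$$
\frac{\mathrm{tr}\,A^{-1}}{q+1}=\frac{2(q+1)}{q^2-q+1}\ \text{ for }\sG_2,\qquad\frac{\mathrm{tr}\,A^{-1}}{q+1}=\frac{4(q+1)(q^2+1)}{q^4-q^2+1}\ \text{ for }\sF_4.
$$
Both values are at most $n/(q-2)$.

Let $f_i$ be the indicator function of the chambers whose type $i$ vertex is non-absolute, and let $p_i>0$ be its mean. Then $f_i\in V_j$ for $j\neq i$, and Lemma~\ref{forms}(1) gives $\mathrm{dist}(f_i,V_i)^2\leq p_i(r+1)/(q+1)$. The squared distance from $f_i$ to the constants is $p_i(1-p_i)$. So (K2) yields $1-p_i\leq(A^{-1})_{ii}(r+1)/(q+1)$. A chamber lies in $Y(\theta)$ when all its vertices are non-absolute, and summing over $i$ gives the result.
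\end{proof}

\appendix
\section{Numerical data}\label{app}

The table lists the quantities of Section~\ref{sec:bounds} for $n=6$. The last column is the threshold of Theorem~\ref{bound}, rounded up. All other entries are rounded down. A dash means that the case is covered in the text.
$$
\begin{array}{|c|c||l|l|l|l||l|}\hline
q&\text{order of }\sigma&\Omega&s&\text{bound \eqref{basic}}&\text{bound \eqref{coll}}&\text{threshold}\\ \hline\hline
3&1&0.04820&0.2879&0.00791&0.0114&0.00771\\
4&1&0.1507&0.4588&0.0622&-&0.0317\\
5&1&0.2519&0.5687&0.137&-&0.0688\\
4&2&0.05928&0.3375&0.0166&-&0.0157\\
8&3&0.3354&0.6562&0.218&0.250&0.202\\
27&3&0.7519&0.8559&0.643&0.672&0.636\\
32&5&0.7879&0.9082&0.715&0.744&0.684\\ \hline
\end{array}
$$

\end{document}
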